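\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the asymptotics of the generalised Kadomtsev-Petviashvili solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gravejat's theorem on the behaviour at infinity of the generalised Kadomtsev-Petviashvili solitary waves in dimension $N \geq 2$. It consists of a scaling computation for one kernel and one application of the contraction principle. It also shows that the convergence to the limit profile is uniform for every subcritical exponent.
\end{abstract}

\section{Introduction}

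\subsection{Motivation and main result}

In dimension $N \geq 2$, the generalised Kadomtsev-Petviashvili equations read
\begin{equation}\label{KP}
\partial_t u + u^p \partial_1 u + \partial_1^3 u - \sum_{j=2}^N \partial_j u_j = 0,
\qquad \partial_1 u_j = \partial_j u \quad (2 \leq j \leq N).
\end{equation}
Here $p = m/n$ is an irreducible fraction with $n$ odd, and $u^p$ stands for $\mathrm{sign}(u)^m |u|^p$. For $p = 1$, this is the long-wave model introduced in \cite{KP}. Throughout the paper, the exponent is subcritical:
\begin{equation}\label{sub}
0 < p < \frac{4}{2N-3}.
\end{equation}

The energy space $Y \subset L^2(\R^N)$ is obtained by completing $\partial_1 C_0^\infty(\R^N)$ with respect to
$$\| \partial_1 \phi \|_Y = \big( \| \nabla \phi \|_{L^2}^2 + \| \partial_1^2 \phi \|_{L^2}^2 \big)^{1/2}.$$
A solitary wave of speed $c > 0$ is a solution $u(t,x) = v(x_1 - ct, x_\perp)$ with $v \in Y$, where $x_\perp = (x_2, \ldots, x_N)$. By scaling, it is enough to treat $c = 1$. As usual, \eqref{KP} is taken in the sense of distributions, with the nonlinear term written as $\partial_1 (u^{p+1})/(p+1)$. Differentiating in $x_1$ eliminates the functions $u_j$ and gives
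\begin{equation}\label{SW}
- \Delta v + \partial_1^4 v = - \frac{1}{p+1} \partial_1^2 (v^{p+1}).
\end{equation}
We only use the equation in this form.

A. de Bouard and J.-C. Saut studied the existence of solitary waves in dimensions two and three in \cite{dBS1}. In \cite{dBS2}, they showed that $|x|^2 v$ is bounded when $N = 2$, and obtained weighted $L^2$ bounds when $N = 3$. P. Gravejat \cite[Theorem 1]{G} then found the leading term of $v$ at infinity in all dimensions. Our purpose is to give a simple proof of his theorem, in the following slightly stronger form.

\begin{theorem}\label{T1}
Assume \eqref{sub}, and let $v \in Y$ be a solitary wave of speed $1$ of \eqref{KP}. Then $v$ is continuous and $(1 + |x|)^N v$ is bounded on $\R^N$. In particular, $v^{p+1}$ is integrable. Moreover,
$$R^N v(R\sigma) \underset{R \to +\infty}{\longrightarrow} v_\infty(\sigma) = \frac{\Gamma(\frac{N}{2})}{2 \pi^{\frac{N}{2}} (p+1)} (1 - N \sigma_1^2) \int_{\R^N} v(x)^{p+1} dx,$$
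uniformly with respect to $\sigma \in \S^{N-1}$.
\end{theorem}

\begin{remark}
In \cite{G}, the convergence is proved to be pointwise under \eqref{sub}, and uniform if in addition $p \geq 1/N$. The remark after Proposition 8 there raises the possibility that uniformity fails for small $p$. Theorem \ref{T1} rules this out.
\end{remark}

We know of no earlier proof other than that of \cite{G}. It belongs to a line of work by J.L. Bona and Y.A. Li \cite{BL}, de Bouard and Saut \cite{dBS2} and M. Mari\c{s} \cite{M}, in which the solution of a convolution equation inherits the decay of the kernel. Among later works, \cite{BBN} adapts the arguments of \cite{BL,dBS2} to obtain quadratic decay for a fractional equation in the plane, and \cite{LWWY} gives pointwise bounds for the Green functions of related planar operators.

\subsection{Sketch of the proof of Theorem \ref{T1}}

We keep the convolution equation of \cite{dBS2,G}, but analyse it differently. In \cite{G}, three types of kernels are estimated through high order derivatives of their symbols. The regularity theory and a weighted energy estimate of \cite{dBS1,dBS2} provide some initial decay. Two inductions then improve the decay of $v$ and of $\nabla v$, and uniformity comes from the Ascoli-Arzel\`a theorem. None of these steps occurs below. We use basic facts on the Fourier transform, the inequalities of H\"older and Young, and the contraction principle. No earlier result on solitary waves or on the space $Y$ is needed.

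We write $\| \cdot \|_r$ for the norm of $L^r(\R^N)$, $r'$ for the exponent conjugate to $r$, and $\widehat{g}(\xi) = \int g(x) e^{-i x \cdot \xi} dx$. The letter $A$ denotes constants which depend only on $N$ and $p$. We fix
$$q = \frac{p+2}{2}, \qquad q' = \frac{p+2}{p}, \qquad w(x) = (1 + |x|)^N,$$
so that assumption \eqref{sub} becomes
\begin{equation}\label{subq}
\frac{2N-1}{2} < q' < +\infty.
\end{equation}

\subsubsection{Main properties of the kernel}

Equation \eqref{SW} leads to the kernel $K$ (called $K_0$ in \cite{G}) defined by
$$\widehat{K}(\xi) = \frac{\xi_1^2}{P(\xi)}, \qquad P(\xi) = |\xi|^2 + \xi_1^4.$$

\begin{prop}\label{P1}
The kernel $K$ is a function with the following properties.
\begin{itemize}
\item[$(i)$] $K \in L^q(\R^N)$.
\item[$(ii)$] $|K(x)| \leq A |x|^{-N}$ for $|x| \geq 1$.
\item[$(iii)$] Uniformly with respect to $\sigma \in \S^{N-1}$,
$$R^N K(R\sigma) \underset{R \to +\infty}{\longrightarrow} K_\infty(\sigma) = \frac{\Gamma(\frac{N}{2})}{2 \pi^{\frac{N}{2}}} (1 - N \sigma_1^2).$$
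\end{itemize}
\end{prop}

These facts appear in \cite{G}, with a pointwise limit in $(iii)$. We prove them from the identity $1/P = \int_0^\infty e^{-tP} dt$, a classical device for Riesz and Bessel potentials (see \cite[Chapter V]{S}). It displays $K$ as a superposition of dilates of a bounded family of Schwartz functions, and all three properties follow by scaling.

\subsubsection{Convolution equation}

Property $(i)$ is enough to justify the integral form of \eqref{SW}.

\begin{lemma}\label{L1}
The space $Y$ is contained in $L^{2q}(\R^N) = L^{p+2}(\R^N)$. If $v \in Y$ solves \eqref{SW}, then
$$v = K * (Vv), \qquad \text{where} \quad V = \frac{v^p}{p+1} \in L^{q'}(\R^N).$$
\end{lemma}

The embedding is a known anisotropic Sobolev inequality (see \cite{dBS1}). We recover it from $(i)$ by the standard duality between Sobolev inequalities and bounds for Green functions (see \cite[Chapter 8]{LL}).

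\subsubsection{Decay properties of the solitary waves}

From this point on, we regard $V$ as a given potential, and the problem is linear. The key estimate is the following one.

\begin{lemma}\label{L2}
If $wg \in L^{q'}(\R^N)$, then $K * g$ is continuous, and
$$\| g \|_1 + \| w \, (K * g) \|_\infty \leq A \| wg \|_{q'}.$$
\end{lemma}

It gives the boundedness and the decay of $v$ in a single step.

\begin{prop}\label{P2}
Let $V \in L^{q'}(\R^N)$, and let $v \in L^{2q}(\R^N)$ satisfy $v = K * (Vv)$. Then $wv \in L^\infty(\R^N)$.
\end{prop}

The proof isolates a part of $V$ of small norm, in the spirit of H. Brezis and T. Kato \cite{BK}, and shows that the corresponding operator is a contraction in two spaces at once. This is the method known as regularity lifting (see C. Jin and C. Li \cite{JL}, and the survey \cite{CGL}). The point here is that, by Lemma \ref{L2}, the second space can carry the final weight $w$, even though $K$ is not integrable.

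\subsubsection{Asymptotics of the solitary waves}

As in \cite{G}, the profile $v_\infty$ is obtained by passing to the limit in the convolution. Lemma \ref{L2} reduces this to the case of a compactly supported source.

\begin{prop}\label{P3}
If $wg \in L^{q'}(\R^N)$, then, uniformly with respect to $\sigma \in \S^{N-1}$,
$$R^N (K * g)(R\sigma) \underset{R \to +\infty}{\longrightarrow} K_\infty(\sigma) \int_{\R^N} g(y) dy.$$
\end{prop}

Theorem \ref{T1} corresponds to $g = Vv$.

\subsection{Plan of the paper}

Section 2 concerns the kernel, and contains the proofs of Proposition \ref{P1} and Lemma \ref{L1}. In Section 3, we prove Lemma \ref{L2} and Propositions \ref{P2} and \ref{P3}, and we deduce Theorem \ref{T1}.

\section{Main properties of the kernel $K$}

\subsection{Integral representation, decay and limit at infinity}

\begin{proof}[Proof of Proposition \ref{P1}]
For $a, b \in [0,1]$ with $\max \{ a, b \} = 1$, define $\Phi_{a,b}$ by
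$$\widehat{\Phi_{a,b}}(\xi) = \xi_1^2 \exp \big( - a \xi_1^2 - b \xi_1^4 - |\xi_\perp|^2 \big).$$
Since $a \xi_1^2 + b \xi_1^4 \geq \xi_1^2 - 1$, each derivative of $\widehat{\Phi_{a,b}}$ is bounded by $e^{-|\xi|^2}$ times a polynomial independent of $(a,b)$. Hence, for every $\ell \geq 0$,
\begin{equation}\label{Phi}
|\Phi_{a,b}(x)| \leq A_\ell (1 + |x|)^{-\ell},
\end{equation}
with $A_\ell$ independent of $(a,b)$. Furthermore, $\Phi_{1,b} \to \Phi_{1,0}$ uniformly on $\R^N$ as $b \to 0$, because the Fourier transforms converge in $L^1(\R^N)$.

For $t > 0$, define $k_t$ by $\widehat{k_t}(\xi) = \xi_1^2 e^{-t P(\xi)}$. The changes of variables $\eta = (t^{1/4} \xi_1, t^{1/2} \xi_\perp)$ and $\eta = t^{1/2} \xi$ in the inversion formula give respectively
\begin{align}
k_t(x) & = t^{-\frac{2N+1}{4}} \, \Phi_{\sqrt{t},1} \big( t^{-\frac14} x_1, t^{-\frac12} x_\perp \big) && \text{for } t \leq 1, \label{small} \\
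k_t(x) & = t^{-1-\frac{N}{2}} \, \Phi_{1,1/t} \big( t^{-\frac12} x \big) && \text{for } t \geq 1. \label{large}
\end{align}
By \eqref{Phi}, it follows that
$$\| k_t \|_q \leq A t^{-\frac12 - \frac{2N-1}{4q'}} \quad (t \leq 1), \qquad \| k_t \|_q \leq A t^{-1 - \frac{N}{2q'}} \quad (t \geq 1).$$
Condition \eqref{subq} says exactly that these bounds are integrable in $t$. Thus $\int_0^\infty k_t \, dt$ converges in $L^q(\R^N)$. By Fubini's theorem, its Fourier transform is $\int_0^\infty \xi_1^2 e^{-tP} dt = \xi_1^2/P$. Therefore
\begin{equation}\label{rep}
K(x) = \int_0^\infty k_t(x) dt,
\end{equation}
and $(i)$ holds.

Now let $x = R\sigma$, with $R \geq 1$ and $\sigma \in \S^{N-1}$. For $t \leq 1$, the argument of $\Phi_{\sqrt{t},1}$ in \eqref{small} has norm at least $t^{-1/4} R$, so \eqref{Phi} with $\ell = 2N+1$ gives $|k_t(x)| \leq A R^{-2N-1}$. For $t \geq 1$, we use \eqref{large} and substitute $t = R^2/r^2$ in \eqref{rep}. We obtain, uniformly in $\sigma$,
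\begin{equation}\label{far}
R^N K(R\sigma) = 2 \int_0^R \Phi_{1, r^2/R^2}(r\sigma) \, r^{N-1} dr + O(R^{-N-1}).
\end{equation}
By \eqref{Phi} with $\ell = N+1$, the integrand is bounded by $A (1+r)^{-2}$. This proves $(ii)$.

For fixed $r$, the integrand tends to $\Phi_{1,0}(r\sigma) r^{N-1}$ as $R \to +\infty$, uniformly in $\sigma$. Dominated convergence, applied to the supremum over $\sigma$ of the difference, shows that \eqref{far} tends to $2 \int_0^\infty \Phi_{1,0}(r\sigma) r^{N-1} dr$ uniformly in $\sigma$. Finally,
$$\Phi_{1,0}(x) = - \partial_1^2 \Big( (4\pi)^{-\frac{N}{2}} e^{-\frac{|x|^2}{4}} \Big) = (4\pi)^{-\frac{N}{2}} \Big( \frac12 - \frac{x_1^2}{4} \Big) e^{-\frac{|x|^2}{4}},$$
and $\int_0^\infty r^{s-1} e^{-r^2/4} dr = 2^{s-1} \Gamma(\frac{s}{2})$ for $s > 0$. The limit is thus equal to
$$\frac{2}{(4\pi)^{\frac{N}{2}}} \Big( 2^{N-2} \Gamma \big( \tfrac{N}{2} \big) - 2^{N-1} \Gamma \big( \tfrac{N}{2} + 1 \big) \sigma_1^2 \Big) = K_\infty(\sigma),$$
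which proves $(iii)$.
\end{proof}

\subsection{Derivation of the convolution equation}

By Proposition \ref{P1} $(i)$ and Young's inequality,
\begin{equation}\label{Young}
\| K * g \|_{2q} \leq A \| g \|_{(2q)'}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $\phi, g \in C_0^\infty(\R^N)$ be real-valued. Plancherel's formula, the Cauchy-Schwarz inequality and \eqref{Young} give
\begin{align*}
\Big( \int_{\R^N} g \, \partial_1 \phi \Big)^2 & \leq \frac{1}{(2\pi)^{2N}} \int_{\R^N} P |\widehat{\phi}|^2 \int_{\R^N} \frac{\xi_1^2}{P} |\widehat{g}|^2 \\
& = \| \partial_1 \phi \|_Y^2 \int_{\R^N} g \, (K * g) \leq A \| \partial_1 \phi \|_Y^2 \| g \|_{(2q)'}^2.
\end{align*}
By duality, $\| \partial_1 \phi \|_{2q} \leq A \| \partial_1 \phi \|_Y$, and by density, $Y \subset L^{2q}(\R^N)$.

Let $v \in Y$ solve \eqref{SW}. Since $p q' = (p+1)(2q)' = p+2$, we have $V \in L^{q'}(\R^N)$ and $Vv \in L^{(2q)'}(\R^N)$. The identity
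$$(- \Delta + \partial_1^4)(K * g) = - \partial_1^2 g$$
holds for $g \in C_0^\infty(\R^N)$ by definition of $K$. By \eqref{Young} and density, it holds in the sense of distributions for $g = Vv$. In view of \eqref{SW}, the function $z = v - K * (Vv) \in L^{2q}(\R^N)$ therefore satisfies $P \widehat{z} = 0$. As $P$ vanishes only at the origin, $\widehat{z}$ is supported in $\{ 0 \}$. So $z$ is a polynomial which belongs to $L^{2q}(\R^N)$, and $z = 0$.
\end{proof}

\section{Asymptotics of the solitary waves}

\subsection{Algebraic decay}

\begin{proof}[Proof of Lemma \ref{L2}]
The function $K * g$ is everywhere defined and continuous, because $K \in L^q(\R^N)$ and $g \in L^{q'}(\R^N)$. Since $q > 1$, we have $1/w \in L^q(\R^N)$, so $\| g \|_1 \leq A \| wg \|_{q'}$ by H\"older's inequality. Next, we claim that
\begin{equation}\label{point}
w(x) |K(x-y)| \leq A \big( 1 + w(y) |K(x-y)| \big).
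\end{equation}
If $|x| \leq 2|y| + 1$, this holds because $w(x) \leq 2^N w(y)$. Otherwise, $|x - y| \geq (1 + |x|)/2 \geq 1$, and $w(x) |K(x-y)| \leq A$ by Proposition \ref{P1} $(ii)$. We multiply \eqref{point} by $|g(y)|$ and integrate in $y$ to find
\[
w(x) |(K * g)(x)| \leq A \big( \| g \|_1 + \| K \|_q \| wg \|_{q'} \big) \leq A \| wg \|_{q'}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $X \subset L^{2q}(\R^N)$ be the Banach space of the functions $u$ for which $\| u \|_X = \| wu \|_\infty$ is finite. For $\rho > 0$, set
$$E = \{ x \in \R^N : |x| \leq \rho, \ |v(x)| \leq \rho \}, \qquad W = V 1_{\R^N \setminus E}.$$
The equation for $v$ becomes
$$v = h + Tv, \qquad \text{with} \quad h = K * (V v 1_E), \quad Tu = K * (Wu).$$
Since $w v 1_E$ is bounded and $V \in L^{q'}(\R^N)$, Lemma \ref{L2} shows that $h \in X$. The same lemma gives
$$\| Tu \|_X \leq A \| W \|_{q'} \| u \|_X.$$
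Since $\frac{1}{(2q)'} = \frac{1}{q'} + \frac{1}{2q}$, estimate \eqref{Young} and H\"older's inequality give
$$\| Tu \|_{2q} \leq A \| W \|_{q'} \| u \|_{2q}.$$
By dominated convergence, $\| W \|_{q'} \to 0$ as $\rho \to +\infty$. We fix $\rho$ so large that $T$ has norm at most $1/2$ both on $X$ and on $L^{2q}(\R^N)$. The equation $u = h + Tu$ then has a solution in $X$, and only one solution in the larger space $L^{2q}(\R^N)$, namely $v$. Hence $v \in X$.
\end{proof}

\subsection{Limit at infinity}

\begin{proof}[Proof of Proposition \ref{P3}]
Fix $\rho > 0$. As $R \to +\infty$,
$$\frac{|R\sigma - y|}{R} \to 1 \qquad \text{and} \qquad \frac{R\sigma - y}{|R\sigma - y|} \to \sigma,$$
uniformly for $\sigma \in \S^{N-1}$ and $|y| \leq \rho$. By Proposition \ref{P1} $(iii)$ and the uniform continuity of $K_\infty$, we deduce that $R^N K(R\sigma - y) \to K_\infty(\sigma)$ with the same uniformity. This proves the assertion for the integrable function $g 1_{\{ |y| \leq \rho \}}$. Applying Lemma \ref{L2} to the remainder, we get
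$$\limsup_{R \to +\infty} \, \sup_{\sigma \in \S^{N-1}} \Big| R^N (K * g)(R\sigma) - K_\infty(\sigma) \int_{\R^N} g \Big| \leq A \big\| w g 1_{\{ |y| > \rho \}} \big\|_{q'}.$$
Since $q'$ is finite, the right-hand side tends to $0$ as $\rho \to +\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L1} and Proposition \ref{P2}, $wv$ is bounded. As $V \in L^{q'}(\R^N)$, the function $g = Vv = v^{p+1}/(p+1)$ satisfies $wg \in L^{q'}(\R^N)$. By Lemma \ref{L2}, $g$ is integrable and $v = K * g$ is continuous. By Proposition \ref{P3}, $R^N v(R\sigma)$ converges uniformly on $\S^{N-1}$ to $K_\infty(\sigma) \int_{\R^N} g = v_\infty(\sigma)$.
\end{proof}

\begin{remark}
The form of the nonlinearity only enters through the bound $|V| \leq |v|^p$. The proof therefore applies when $v^{p+1}/(p+1)$ is replaced in \eqref{SW} by $f(v)$, for any Borel function $f$ such that $|f(s)| \leq C |s|^{p+1}$, with $p$ a real number satisfying \eqref{sub}. The limit profile is then $K_\infty(\sigma) \int_{\R^N} f(v)$.
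\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} J.L. Bona and Y.A. Li. Decay and analyticity of solitary waves. \emph{J. Math. Pures Appl.}, 76:377--430, 1997.

\bibitem{BBN} H. Borluk, G. Bruell and D. Nilsson. Lump solutions of the fractional Kadomtsev-Petviashvili equation. arXiv:2304.10257.

\bibitem{dBS1} A. de Bouard and J.-C. Saut. Solitary waves of generalized Kadomtsev-Petviashvili equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 14(2):211--236, 1997.

\bibitem{dBS2} A. de Bouard and J.-C. Saut. Symmetries and decay of the generalized Kadomtsev-Petviashvili solitary waves. \emph{SIAM J. Math. Anal.}, 28(5):1064--1085, 1997.

\bibitem{BK} H. Brezis and T. Kato. Remarks on the Schr\"odinger operator with singular complex potentials. \emph{J. Math. Pures Appl.}, 58:137--151, 1979.

\bibitem{CGL} W. Chen, Y. Guo and C. Li. Methods in studying qualitative properties of fractional equations. arXiv:2601.19783.

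\bibitem{G} P. Gravejat. Asymptotics of the solitary waves for the generalised Kadomtsev-Petviashvili equations. \emph{Discrete Contin. Dyn. Syst.}, 21(3):835--882, 2008. arXiv:0902.3751.

\bibitem{JL} C. Jin and C. Li. Quantitative analysis of some system of integral equations. \emph{Calc. Var. Partial Differential Equations}, 26(4):447--457, 2006.

\bibitem{KP} B.B. Kadomtsev and V.I. Petviashvili. On the stability of solitary waves in weakly dispersing media. \emph{Soviet Phys. Dokl.}, 15:539--541, 1970.

\bibitem{LL} E.H. Lieb and M. Loss. \emph{Analysis}. Second edition, American Mathematical Society, 2001.

\bibitem{LWWY} Y. Liu, Z. Wang, J. Wei and W. Yang. From KP-I lump solution to travelling waves of Gross-Pitaevskii equation. arXiv:2110.15472.

\bibitem{M} M. Mari\c{s}. Analyticity and decay properties of the solitary waves to the Benney-Luke equation. \emph{Differential Integral Equations}, 14:361--384, 2001.

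\bibitem{S} E.M. Stein. \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
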